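\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[A converse to H\"ormander's theorem]{A converse to H\"ormander's theorem for higher-order operators structured on vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which homogeneous noncommutative polynomials $p$ give a hypoelliptic operator $p(X_1,\dots,X_m)$ for \emph{every} system of H\"ormander vector fields. We prove that a formally self-adjoint polynomial with this property, of any order, is a sum of squares up to sign. Conversely, a sum of squares plus a skew-adjoint term has the property whenever the commutative symbols of its constituents have no nontrivial common complex zero. Together these results determine the interior and the closure of the self-adjoint class. A key step is that self-adjoint Rockland operators have a sign on every free nilpotent group other than the Heisenberg group. Without self-adjointness, we characterize by a matrix condition the polynomials with the Liouville property on all compact groups, and we factor them into accretive polynomials.
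\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Second order operators}

\smallskip
\noindent Real smooth vector fields on an open set $\Omega\subseteq\R^n$ form a \emph{H\"ormander system} if, together with their iterated commutators, they span $\R^n$ at each point. H\"ormander \cite{Ho} proved that
\begin{equation}\label{hor}
X_1^2+\dots+X_m^2+X_0
\end{equation}
is hypoelliptic whenever $X_0,\dots,X_m$ is such a system. Nothing has to be known about the commutators beyond their rank: hypoellipticity comes from the algebraic form of \eqref{hor}. The form does matter. After adding imaginary multiples of the fields $[X_i,X_j]$, the answer depends on the size of the coefficients and on the Lie algebra \cite{RS}.

\bigskip
\noindent\textbf{Higher-order operators}

\smallskip
\noindent In higher order, the available criteria use representation theory. On a graded group, a homogeneous left-invariant operator is hypoelliptic exactly when it is injective in all nontrivial irreducible unitary representations \cite{Ro,Be,HN1}. For general H\"ormander systems a condition of the same kind characterizes maximal hypoellipticity \cite{R1,HN2,AMY}. These criteria involve infinitely many spectral problems, which change with the vector fields.

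Biagi and Bramanti \cite{BB} point out the lack of a simple higher-order analogue of H\"ormander's theorem. They call $\sum c_IX_I$ a \emph{generalized Rockland operator}, in the first of their two definitions, if the constants $c_I$ would make it hypoelliptic were the $X_j$ left-invariant on a homogeneous group. For such operators they obtain a Liouville theorem and a global fundamental solution. Their examples are powers of \eqref{hor} and of sums of even powers of the $X_j$. This raises the question studied here: \emph{which constants $c_I$ work for all vector fields?}

\bigskip
\noindent\textbf{Our setting and main results}

\smallskip
\noindent Fix $m\ge2$ and positive integer weights $\nu_1,\dots,\nu_m$. Let $\PP$ be the algebra of complex polynomials in noncommuting variables $x_1,\dots,x_m$, graded by $\deg x_j=\nu_j$. For $I=(i_1,\dots,i_k)$ we write $x_I=x_{i_1}\cdots x_{i_k}$ and $\ell(I)=k$. Formal integration by parts is the antilinear involution
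\[
x_j^*=-x_j,\qquad (pq)^*=q^*p^*.
\]
We set $\re p=(p+p^*)/2$, and we denote by $\widehat p$ the ordinary polynomial obtained from $p$ by letting the variables commute. A \emph{sum of squares} is a finite sum $\sum r_k^*r_k$ with $r_k\in\PP$. We call $p$ \emph{accretive} if $\re p$ is a nonzero sum of squares.

\begin{definition}
A homogeneous $p\in\PP$ of degree $\nu>0$ is a \emph{H\"ormander polynomial} if $p(X_1,\dots,X_m)$ is hypoelliptic for every H\"ormander system $X_1,\dots,X_m$, in every dimension.
\end{definition}

This is the condition of \cite{BB}, required for all homogeneous groups at once (Theorem \ref{known}). When every $2\nu_j$ divides $\nu$, the model example is
\[
p_\nu=\sum_{j=1}^m(-1)^{\nu/2\nu_j}x_j^{\nu/\nu_j}.
\]
Our main result says that, among self-adjoint operators, sums of squares are the only ones that the bracket condition alone can make hypoelliptic.

\begin{theorem}[Converse of H\"ormander's theorem]\label{main}
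Let $p=p^*$ be homogeneous of degree $\nu>0$.
\begin{enumerate}
\item[(a)] If $p$ is a H\"ormander polynomial, then every $2\nu_j$ divides $\nu$, and $p$ or $-p$ is a sum of squares.
\item[(b)] If every $2\nu_j$ divides $\nu$ and $p$ is a sum of squares, then $p+\varepsilon p_\nu$ is a H\"ormander polynomial for every $\varepsilon>0$.
\end{enumerate}
Consequently, for such $\nu$, the set of self-adjoint H\"ormander polynomials of degree $\nu$ has the same interior and the same closure as the set of sums of squares and their negatives.
\end{theorem}

Part (b) is a special case of the following criterion, which involves only ordinary polynomials.

\begin{theorem}[Symbol criterion]\label{symbol}
\textup{(a)} Let
\[
p=r_1^*r_1+\dots+r_l^*r_l+\sigma,\qquad \sigma^*=-\sigma,
\]
with $r_k$ homogeneous of degree $\nu/2$ and $\sigma$ homogeneous of degree $\nu$. If $\widehat r_1,\dots,\widehat r_l,\widehat\sigma$ have no common zero in $\C^m\setminus\{0\}$, then $p$ and $p^*$ are H\"ormander polynomials.

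\textup{(b)} Let all weights be $1$, and let $f_1,\dots,f_l$ be forms of the same positive degree with a common zero in $\C^m\setminus\{0\}$. Then there are homogeneous $r_k$ with $\widehat r_k=f_k$ such that $\sum r_k^*r_k$ is not a H\"ormander polynomial.
\end{theorem}

H\"ormander's operator is, up to sign, the case $r_k=x_k$, $\sigma=x_0$, where the extra variable $x_0$ has weight $2$.

When all weights are $1$, a homogeneous $p=p^*$ of degree $2k$ can be written in exactly one way as
\begin{equation}\label{gram}
p=\sum_{\ell(I)=\ell(J)=k}a_{IJ}\,x_I^*x_J ,\qquad (a_{IJ})\text{ Hermitian}.
\end{equation}
It is a sum of squares if and only if $(a_{IJ})\ge0$. Thus the two theorems give the following test.

\begin{corollary}
If the matrix $(a_{IJ})$ is definite, then \eqref{gram} is hypoelliptic for every H\"ormander system. If it is indefinite, there is a H\"ormander system for which \eqref{gram} is not hypoelliptic. Moreover, for $l\ge m$ and almost all $r_1,\dots,r_l$ of degree $k$, $\sum r_i^*r_i$ is a H\"ormander polynomial.
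\end{corollary}

Hypoellipticity is a statement about injectivity, whereas Theorem \ref{main} concludes positivity. The next result connects the two. We denote by $\G_s$ the free nilpotent group of step $s$ on $m$ generators, with the dilations given by the weights.

\begin{theorem}[Automatic positivity]\label{positive}
Let $(m,s)\ne(2,2)$. If $p=p^*$ is homogeneous of positive degree and hypoelliptic on $\G_s$, then $p$ or $-p$ is a nonnegative operator on $\G_s$.
\end{theorem}

For polynomials that need not be self-adjoint we consider three properties.
\begin{enumerate}
\item[(L)] If $X_1,\dots,X_m$ are left-invariant fields generating the Lie algebra of a compact connected Lie group, then every smooth solution of $p(X)u=0$ is constant.
\item[(M)] If $A_1,\dots,A_m$ are skew-Hermitian matrices of any size and $p(A)v=0$, then $A_1v=\dots=A_mv=0$.
\item[(U)] There is a constant $C$, independent of $s$, such that the generators of $\G_s$ satisfy $\sum_j\|X_ju\|_2^2\le C(\|p(X)u\|_2^2+\|u\|_2^2)$ for all $u\in C_0^\infty(\G_s)$.
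\end{enumerate}

\begin{theorem}[Liouville property and factorization]\label{liouville}
Let $p\in\PP$ be homogeneous of positive degree. Then
\[
\textup{(U)}\Longrightarrow\textup{(M)}\Longleftrightarrow\textup{(L)}\Longrightarrow p\text{ is a H\"ormander polynomial}.
\]
If all weights are $1$ and \textup{(M)} holds, then $p=c\,q_1\cdots q_N$, where $c\in\C$ and the $q_i$ are homogeneous and accretive. Conversely, such a product with $c\ne0$ satisfies \textup{(M)} if every $\re q_i$ has a positive definite matrix \eqref{gram}.
\end{theorem}

\begin{remark}[What is not proved]
We do not decide which points on the boundary of the cone of sums of squares are H\"ormander polynomials; both behaviours occur (Example \ref{boundary}). Nor do we know whether every non-self-adjoint H\"ormander polynomial is a constant times a product of accretive ones. Every H\"ormander polynomial satisfies the estimate in (U) with $C$ depending on $s$, so the extra hypothesis in Theorem \ref{liouville} is the uniformity of this constant.
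\end{remark}

\bigskip
\noindent\textbf{Examples and comparison with earlier work}

\begin{example}
For real $\varepsilon$ let
\[
L_\varepsilon=X^4+Y^4+\varepsilon(XYXY+YXYX).
\]
On a given Carnot group with generators $X,Y$, this operator is hypoelliptic for small $\varepsilon$, by the maximal estimate for $L_0$. However, its matrix \eqref{gram} contains the block $\left(\begin{smallmatrix}0&\varepsilon\\ \varepsilon&0\end{smallmatrix}\right)$. So for \emph{every} $\varepsilon\neq0$ there is a Carnot group on which $L_\varepsilon$ is not hypoelliptic. In particular, groups of bounded step cannot suffice to prove Theorem \ref{main}(a).
\end{example}

\begin{example}\label{boundary}
Let $m=2$ with weights $1$. The polynomials $(x_1^2+x_2^2)^2$ and $(x_1+ix_2)^*(x_1+ix_2)$ both have a matrix of rank one. The first is a H\"ormander polynomial, and the second is not hypoelliptic on the Heisenberg group $\G_2$. On that group, $-x_1^2-x_2^2+2i[x_1,x_2]$ has the eigenvalues $(2n+1)|\kappa|-2\kappa$ in the Schr\"odinger representation of parameter $\kappa\ne0$. It is hypoelliptic and indefinite, so the exception in Theorem \ref{positive} is necessary.
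\end{example}

The closest precedent of Theorem \ref{main}(a) that we know is the study of second order operators with commutator terms in \cite{RS}. The hypoellipticity of sums of even powers is known \cite{HN1,HN2,AMY}. Higher-order forms that are assumed to be coercive are treated in \cite{St}. The hypothesis of Theorem \ref{symbol}(a) is the complex ellipticity condition familiar from Euclidean coercive inequalities \cite{Sm}; we reach the Rockland condition from it through Gabber's theorem \cite{Ga}. On a fixed homogeneous group, the link between the Liouville property and hypoellipticity is due to Rothschild \cite{R2}.

We use the theorem of Helton and McCullough on matrix-positive polynomials \cite{He,Mc}, and we borrow the compression and separation arguments of that theory. Lemma \ref{multiplier} is in the spirit of the work of Klep, Pascoe and Vol\v ci\v c on free elliptic pencils \cite{KPV}. Lemma \ref{transfer} is the usual transference argument for amenable groups.

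\bigskip
\noindent\textbf{Plan of the paper.} Section \ref{prelim} states the results that we quote. Theorem \ref{symbol} is proved in Section \ref{s-symbol} and Theorem \ref{positive} in Section \ref{s-positive}. In Section \ref{s-matrix} we pass from nilpotent groups to matrices and prove Theorem \ref{main}. Section \ref{s-liouville} contains the proof of Theorem \ref{liouville}, and Section \ref{s-heat} deals with drift terms and heat-type operators.

\section{Preliminaries and known results}\label{prelim}

\subsection{Free nilpotent groups and Rockland operators}
The Lie algebra $\g_s$ of $\G_s$ is generated by $x_1,\dots,x_m$, and its dilations are $D_rx_j=r^{\nu_j}x_j$. It has a basis of iterated brackets, each with a well-defined multidegree in $x_1,\dots,x_m$. Below, $\G$ denotes a quotient of some $\G_s$ by a dilation-invariant ideal, and $\g$ its Lie algebra.

An element $p\in\PP$ acts on $\G$ as a left-invariant operator. It also acts, as $\pi(p)$, on the smooth vectors of each unitary representation $\pi$. A homogeneous $p$ is \emph{Rockland on $\G$} if $\pi(p)$ is injective for all nontrivial irreducible $\pi$. This property passes to quotients. We write $p\ge0$ \emph{on $\G$} if $\langle\pi(p)v,v\rangle\ge0$ for all $\pi$ and all smooth $v$. By direct integral decomposition it suffices to check this for irreducible $\pi$.

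\begin{theorem}\label{known}
Let $p$ be homogeneous of positive degree.
\begin{enumerate}
\item[(a)] \textup{(\cite{Be,HN1})} $p$ is hypoelliptic on $\G$ if and only if it is Rockland on $\G$.
\item[(b)] \textup{(\cite[Theorem C]{AMY}; see also \cite{R1,HN2})} If $p$ is Rockland on $\G_s$ for all $s$, then $p(X)$ is maximally hypoelliptic, hence hypoelliptic, for every H\"ormander system $X$.
\end{enumerate}
In particular, $p$ is a H\"ormander polynomial if and only if it is Rockland on every $\G_s$.
\end{theorem}

Part (b) remains true if terms of lower weight with smooth coefficients are added. Hence so do all our sufficient conditions for hypoellipticity.

Let $p=p^*$ be Rockland on $\G$, of degree $\nu$. For every unitary $\pi$, the operator $\pi(p)$ is essentially self-adjoint \cite[Proposition 4.1.15]{FR}; let $P_\pi$ be its closure. Since $p^2$ is a positive Rockland operator, there is a Schwartz function $h$ on $\G$, independent of $\pi$, with $e^{-P_\pi^2}=\pi(h)$ (\cite[Theorem 4.25]{FS}, \cite{AER}).

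\begin{lemma}[Bernstein inequality]\label{bern}
If $v$ lies in the spectral subspace of $P_\pi$ for $[-\mu,\mu]$, then $v$ is smooth. For every $w\in\PP$ homogeneous of degree $d$,
\[
\|\pi(w)v\|\le C_w\,\mu^{d/\nu}\|v\|,
\]
with $C_w$ independent of $\pi$, $\mu>0$ and $v$.
\end{lemma}

\begin{proof}
Replacing $\pi$ by $\pi\circ D_r$, we may take $\mu=1$. Then $v=\pi(h)e^{P_\pi^2}v$ and $\|e^{P_\pi^2}v\|\le e\|v\|$. Moreover $\pi(w)\pi(h)=\pi(h_w)$, where $h_w\in L^1(\G)$ is a right-invariant derivative of $h$.
\end{proof}

\begin{lemma}[Transference]\label{transfer}
Let $Z$ be a dilation-invariant connected central subgroup of $\G$, possibly trivial. Let $\pi$ be a unitary representation in which $Z$ acts by scalars, and $v$ a smooth vector. Fix $0\ne\chi\in C_0^\infty(\G/Z)$, let $\chi_R$ be $\chi\circ D_{1/R}$ normalized in $L^2$, and put $u_R(g)=\chi_R(gZ)\pi(g)v$. Then for every $q\in\PP$
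\[
\int_{\G/Z}\langle q\,u_R,u_R\rangle\longrightarrow\langle\pi(q)v,v\rangle\qquad(R\to\infty).
\]
\end{lemma}

\begin{proof}
By Leibniz' rule, $qu_R$ is $\chi_R\,\pi(g)\pi(q)v$ plus terms $(x_I\chi_R)\,\pi(g)\pi(x_J)v$ with $\ell(I)\ge1$. These have $L^2$ norm $O(1/R)$.
\end{proof}

Take $Z$ trivial and expand $u_R$ in an orthonormal basis. It follows that $q\ge0$ on $\G$ if and only if $q$ is nonnegative on $C_0^\infty(\G)$.

\subsection{Two algebraic theorems}

\begin{theorem}[\cite{He}, {\cite[Theorem 0.2]{Mc}}]\label{helton}
If $q=q^*\in\PP$ and $q(A)\ge0$ for all tuples $A$ of skew-Hermitian matrices, then $q$ is a sum of squares.
\end{theorem}

A sum $\sum r_k^*r_k$ vanishes only if every $r_k$ does. Hence the top homogeneous component of a sum of squares is a sum of squares of homogeneous polynomials. Also, the sums of squares of degree at most $2d$ form the cone over a compact convex set not containing $0$, namely the image of the positive semidefinite matrices of trace one.

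\begin{theorem}[\cite{Ga}]\label{gabber}
Let $\mathcal U$ be a positively filtered complex algebra such that $\operatorname{gr}\mathcal U$ is commutative and Noetherian. For every left ideal $\mathcal I$, the radical of $\operatorname{gr}\mathcal I$ is closed under the Poisson bracket induced by the commutator.
\end{theorem}

\section{Properties of H\"ormander polynomials}

\subsection{The symbol criterion}\label{s-symbol}

\begin{proof}[Proof of Theorem \ref{symbol}]
(a) Let $\pi$ be a nontrivial irreducible representation of $\G_s$, and $v$ a smooth vector with $\pi(p)v=0$. The real part of $\langle\pi(p)v,v\rangle$ is $\sum\|\pi(r_k)v\|^2$. Hence
\[
\pi(r_1)v=\dots=\pi(r_l)v=\pi(\sigma)v=0 .
\]
Let $\mathcal U$ be the complex enveloping algebra of $\g_s$, and let $\mathcal I$ be the annihilator of $v$. Filter $\mathcal U$ by giving a bracket of weight $d$ and length $k$ the degree $d-k+1\ge1$. The degree of $[a,b]$ is then one less than the sum of the degrees of $a$ and $b$. By the Poincar\'e--Birkhoff--Witt theorem, $\operatorname{gr}\mathcal U$ is the symmetric algebra of $\g_s\otimes\C$, and its Poisson bracket extends the Lie bracket.

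A homogeneous $r\in\PP$ of degree $d$ has filtration degree at most $d$, and its class in degree $d$ is $\widehat r$. Therefore $\operatorname{gr}\mathcal I$ contains $\widehat r_1,\dots,\widehat r_l,\widehat\sigma$. By the Nullstellensatz its radical contains $x_1,\dots,x_m$. By Theorem \ref{gabber} the radical contains all of $\g_s$. Thus $\pi(\mathcal U)v\cong\mathcal U/\mathcal I$ has finite dimension.

On this space the nilpotent algebra $\g_s$ acts by skew-Hermitian operators, so the action is a direct sum of characters $x_j\mapsto i\xi_j$. If $v$ has a nonzero component for such a character, then $i\xi$ is a common zero of the $\widehat r_k$ and $\widehat\sigma$, and so $\xi=0$. Hence $v$ is invariant under $\G_s$, which forces $v=0$. Theorem \ref{known} now applies. For $p^*$, replace $\sigma$ by $-\sigma$.

(b) Let $z$ be the common zero and $d$ the degree, and choose homogeneous $r_k$ with $\widehat r_k=f_k$. If $z$ is a complex multiple of a real vector, all the $r_k$ vanish in a nontrivial character, and we are done. Otherwise $z$ and $\bar z$ are linearly independent. On $L^2(\R)$ let
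\[
a=2^{-1/2}(t+\partial_t),\qquad v_0=e^{-t^2/2},\qquad \pi(x_j)=z_ja^*-\bar z_ja .
\]
This defines an irreducible representation of $\G_2$. There are a linear form $y$ with $\pi(y)=a^*$ and a multiple $c$ of some $[x_i,x_j]$ with $\pi(c)=1$. Since $av_0=0$,
\[
\pi(r_k)v_0=\sum_{h\le d,\ d-h\text{ even}}\gamma_{kh}(a^*)^hv_0,\qquad \gamma_{kd}=f_k(z)=0 .
\]
Subtract $\sum_{h<d}\gamma_{kh}\,y^hc^{(d-h)/2}$ from $r_k$. This leaves $\widehat r_k$ unchanged and gives $\pi(r_k)v_0=0$. So $\sum r_k^*r_k$ is not Rockland on $\G_2$.
\end{proof}

\subsection{Positivity of self-adjoint Rockland operators}\label{s-positive}
Throughout this subsection, $p=p^*$ has degree $\nu$ and is Rockland on the group considered. If $P_\pi$ is not nonnegative, there are $\mu>0$ and a unit vector $v$ in the spectral subspace of $P_\pi$ for $[-2\mu,-\mu]$. We call such a $v$ a \emph{negative vector of level $\mu$}. For the representation $\pi\circ D_r$ it has level $r^\nu\mu$.

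\begin{lemma}[Compactness]\label{compact}
Let $v_n$ be negative vectors for representations $\pi_n$ of $\G$, with levels in a compact subset of $(0,\infty)$. Along a subsequence, there is a unitary representation $\pi$ with a smooth cyclic vector $v$ such that $\langle\pi(p)v,v\rangle<0$ and the following hold.
\begin{enumerate}
\item[(i)] If $T\in\g$ is central and $\pi_n(T)=i\lambda_n$ with $\lambda_n\to\lambda$, then $\pi(T)=i\lambda$.
\item[(ii)] If $\pi_n(Y)v_n\to0$ for all $Y$ in an ideal $\mathfrak n$, then $\pi$ is trivial on $\exp\mathfrak n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_n(g)=\langle\pi_n(g)v_n,v_n\rangle$. By Lemma \ref{bern}, each left-invariant derivative of $\varphi_n$ is bounded uniformly in $n$. A subsequence therefore converges in $C^\infty(\G)$ to a smooth positive definite function. The Gelfand--Naimark--Segal construction gives $\pi$ and a smooth cyclic $v$ with
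\[
\langle\pi(w)v,v\rangle=\lim_n\langle\pi_n(w)v_n,v_n\rangle\qquad\text{for all }w\in\PP.
\]
Take $w=p$, $w=(T-i\lambda)^*(T-i\lambda)$ and $w=Y^*Y$. We obtain $\langle\pi(p)v,v\rangle<0$, $\pi(T)v=i\lambda v$ and $\pi(Y)v=0$. Claims (i) and (ii) follow because $v$ is cyclic, $T$ is central and $\exp\mathfrak n$ is normal.
\end{proof}

\begin{proposition}[Central extensions]\label{central}
Let $S,T$ be linearly independent homogeneous central elements of $\g$. If $p\ge0$ on $\G/\exp(\R T)$, then $p\ge0$ on $\G$.
\end{proposition}

\begin{proof}
Say that $\pi$ has \emph{type} $\lambda\in\R^2$ if $\pi(S)=i\lambda_1$ and $\pi(T)=i\lambda_2$. Every irreducible representation has a type. Let $\mathcal N$ be the set of $\lambda$ such that $P_\pi$ fails to be nonnegative for some $\pi$ of type $\lambda$. By hypothesis $\mathcal N$ misses the line $\lambda_2=0$. Since $\R^2\setminus\{0\}$ is connected, it suffices to show that $\mathcal N$ is open and closed in it.

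\emph{$\mathcal N$ is open.} Let $\pi$ have type $\lambda$, with $\langle\pi(p)v,v\rangle<0$, and put $Z=\exp(\R S+\R T)$. Lemma \ref{transfer} gives a smooth vector-valued $u$, compactly supported modulo $Z$, with
\[
u\bigl(g\exp(aS+bT)\bigr)=e^{i(a\lambda_1+b\lambda_2)}u(g),\qquad \int_{\G/Z}\langle pu,u\rangle<0 .
\]
Use linear exponential coordinates adapted to a basis containing $S$ and $T$, and let $\zeta(g)\in\R^2$ be the coordinates of $g$ along $S,T$. Then $u'=e^{i(\lambda'-\lambda)\cdot\zeta}u$ satisfies the same rule with $\lambda'$ in place of $\lambda$. Right translations on the functions obeying that rule, square integrable over $\G/Z$, form a unitary representation of type $\lambda'$. The integral $\int\langle pu',u'\rangle$ is continuous in $\lambda'$, so it is negative for $\lambda'$ near $\lambda$.

\emph{$\mathcal N$ is closed in $\R^2\setminus\{0\}$.} Let $\lambda^{(n)}\in\mathcal N$ converge to $\lambda\ne0$. Choose $\pi_n$ of type $\lambda^{(n)}$ and negative vectors $v_n$ of level $\mu_n$. Lemma \ref{bern}, applied to $S$ and $T$, shows that $\inf\mu_n>0$.

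Suppose that $\mu_n\to\infty$ along a subsequence, and put $r_n=\mu_n^{-1/\nu}$. For $\pi_n\circ D_{r_n}$ the vector $v_n$ has level $1$, and the types tend to $0$. Lemma \ref{compact} then gives $0\in\mathcal N$, which is false. So the levels stay in a compact subset of $(0,\infty)$, and Lemma \ref{compact} gives $\lambda\in\mathcal N$.
\end{proof}

The function $\widehat p(i\xi)$ is real. It does not vanish on the connected set $\R^m\setminus\{0\}$, by the Rockland condition for characters. Changing the sign of $p$ if necessary, we assume from now on that
\begin{equation}\label{sign}
\widehat p(i\xi)>0\qquad\text{for all }\xi\in\R^m\setminus\{0\}.
\end{equation}
In particular $p\ge0$ on $\G_1=\R^m$.

For $m=2$ we need a different starting point. The \emph{Engel group} has the basis $x_1$, $x_2$, $Y=[x_1,x_2]$, $T=[x_1,Y]$, all other brackets of basis elements being zero.

\begin{lemma}\label{engel}
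If $p$ is Rockland on the Engel group and satisfies \eqref{sign}, then $p\ge0$ on that group.
\end{lemma}

\begin{proof}
Besides characters, the irreducible representations act on $L^2(\R)$, with smooth vectors $\mathcal S(\R)$. They are given by $x_1\mapsto\partial_t$ and
\[
x_2\mapsto i\kappa t\qquad\text{or}\qquad x_2\mapsto i\kappa(t^2+\zeta)\qquad(\kappa\ne0,\ \zeta\in\R).
\]
Call the latter $\pi_{\kappa,\zeta}$; it sends $Y$ to $2i\kappa t$ and $T$ to $2i\kappa$. Fix $\kappa$, and let $\mathcal N$ be the set of $\zeta$ for which $\pi_{\kappa,\zeta}(p)$ is not nonnegative. Testing on a fixed Schwartz function shows that $\mathcal N$ is open.

Let $\zeta_n\in\mathcal N$ be a sequence bounded below, with negative vectors $v_n$ of level $\mu_n$. Lemma \ref{bern}, applied to $T$ and to $x_2$, gives
\begin{equation}\label{eng}
\inf\mu_n>0,\qquad \|tv_n\|^2+\zeta_n\le C\mu_n^{\nu_2/\nu}.
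\end{equation}
Suppose that $\mu_n\to\infty$ along a subsequence, and dilate by $r_n=\mu_n^{-1/\nu}$. In the dilated representations, $T$ tends to $0$ and $Yv_n$ has norm
\[
2|\kappa|\,r_n^{\nu_1+\nu_2}\|tv_n\|\le C'r_n^{\nu_1+\nu_2/2}\longrightarrow0 .
\]
Lemma \ref{compact} produces a representation of the abelian quotient in which $p$ is not nonnegative. This contradicts \eqref{sign}.

Thus $\mu_n$ is bounded, and so is $\zeta_n$ by \eqref{eng}. Lemma \ref{bern}, applied to words in $x_1$ and $Y$, shows that $v_n$ is bounded in $\mathcal S(\R)$. Along a subsequence, $\zeta_n\to\zeta$ and $v_n\to v$ in $\mathcal S(\R)$, and then $\langle\pi_{\kappa,\zeta}(p)v,v\rangle<0$. Hence $\mathcal N$ is closed and bounded above. Being also open, it is empty.

Finally, for $\varepsilon\ne0$ the representation $x_1\mapsto\partial_t$, $x_2\mapsto i\kappa(t+\varepsilon t^2)$ is equivalent, by a translation, to $\pi_{\kappa\varepsilon,-1/(4\varepsilon^2)}$. Letting $\varepsilon\to0$ on a fixed Schwartz function gives positivity for $x_2\mapsto i\kappa t$.
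\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Theorem \ref{known}(a), $p$ is Rockland on $\G_s$ and on its quotients. We assume \eqref{sign} and argue by induction on $s$, the case $s=1$ being clear.

For $s\ge2$, choose a basis $T_1,\dots,T_N$ of brackets for the top layer of $\g_s$, with $T_1=(\ad x_1)^{s-1}x_2$. No other $T_i$ has the multidegree of $T_1$. Put
\[
\G^{(i)}=\G_s/\exp\operatorname{span}(T_{i+1},\dots,T_N),
\]
so that $\G^{(0)}=\G_{s-1}$ and $\G^{(N)}=\G_s$.

We claim that $p\ge0$ on $\G^{(1)}$. If $m=2$ and $s=3$, this is Lemma \ref{engel}. In the remaining cases, $p\ge0$ on $\G_{s-1}$ by induction. Set
\[
S=(\ad x_1)^{s-2}x_3\quad\text{if }m\ge3,\qquad S=(\ad x_2)^{s-2}x_1\quad\text{if }m=2,\ s\ge4 .
\]
No bracket $[x_j,S]$ has the multidegree of $T_1$. So $S$ is central in $\G^{(1)}$, and it is independent of $T_1$. Proposition \ref{central} with $T=T_1$ proves the claim.

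For $i=2,\dots,N$, Proposition \ref{central} with $S=T_1$ and $T=T_i$ carries positivity from $\G^{(i-1)}$ to $\G^{(i)}$.
\end{proof}

\subsection{From nilpotent groups to matrices}\label{s-matrix}
A system of real smooth vector fields on $\R^n$, or on $\mathbb T^n=(\R/2\pi\mathbb Z)^n$, is \emph{triangular} if it has the form
\[
X_j=\sum_{k=1}^n a_{jk}(y_1,\dots,y_{k-1})\,\partial_{y_k}\qquad(1\le j\le m).
\]

\begin{lemma}\label{torus}
Let $q=q^*$ satisfy $q\ge0$ on every $\G_s$. For every triangular system on $\mathbb T^n$ and every $u\in C^\infty(\mathbb T^n;\C^d)$, we have $\int_{\mathbb T^n}\langle q(X)u,u\rangle\ge0$.
\end{lemma}

\begin{proof}
We may take $d=1$. Consider first a triangular system on $\R^n$ with polynomial coefficients. Assign positive integer degrees to $y_1,y_2,\dots$ in turn, so that $y_k$ has larger degree than every $a_{jk}$. Each $X_j$ lowers degrees, so all brackets longer than some $s$ vanish.

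Triangular fields are complete and divergence free. They therefore integrate to a measure-preserving action of $\G_s$ on $\R^n$, which gives a unitary representation on $L^2(\R^n)$. Hence $\int q(X)u\,\bar u\ge0$ for $u\in C_0^\infty(\R^n)$.

The same inequality holds for smooth triangular systems. Indeed, on the support of $u$ the coefficients can be approximated, with any finite number of derivatives, by polynomials in the same variables. If the coefficients and $u$ are periodic, apply the inequality to $R^{-n/2}\chi(y/R)u(y)$, with $0\ne\chi\in C_0^\infty(\R^n)$, and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{matrix}
If $q=q^*$ and $q\ge0$ on every $\G_s$, then $q(A)\ge0$ for every tuple $A$ of skew-Hermitian matrices.
\end{proposition}

\begin{proof}
We construct triangular systems $X$ and unitary matrix functions $w$ for which $X_jw$ is close to $wA_j$. The error is reduced by adding one variable at a time.

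\emph{Step 1: the construction.} Give the space $\mathfrak u(d)$ of skew-Hermitian $d\times d$ matrices the Hilbert--Schmidt inner product. Choose a finite spanning set $\mathcal E\subset\mathfrak u(d)$ of matrices $e=i\Pi$, where $\Pi$ is an orthogonal projection of rank one. Then $|e|=1$ and $\exp(2\pi e)=1$. Put $Q_eB=B-\langle B,e\rangle e$. Since $\mathcal E$ spans, there is $\theta\in(0,1)$ such that
\begin{equation}\label{contract}
\frac1{\#\mathcal E}\sum_{e\in\mathcal E}|Q_eB|^t\le\theta\,|B|^t\qquad(B\in\mathfrak u(d),\ t\ge2).
\end{equation}
The case $t>2$ follows from the case $t=2$ because $|Q_eB|\le|B|$.

Let $e_1,e_2,\dots$ be independent and uniformly distributed in $\mathcal E$. Start from $X_j^{(0)}=0$, $w_0=1$, $E_j^{(0)}=-A_j$, and define on $\mathbb T^n$
\begin{align*}
X_j^{(n)}&=X_j^{(n-1)}-\langle E_j^{(n-1)},e_n\rangle\,\partial_{y_n},\\
w_n&=\exp(y_ne_n)\,w_{n-1},\\
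E_j^{(n)}&=\Ad(\exp y_ne_n)\,Q_{e_n}E_j^{(n-1)} .
\end{align*}
The system $X^{(n)}$ is triangular, $w_n$ is unitary, and $E_j^{(n)}$ takes values in $\mathfrak u(d)$. By induction,
\begin{equation}\label{gauge}
X_j^{(n)}w_n=w_nA_j+E_j^{(n)}w_n .
\end{equation}
Indeed, the new term of $X_j^{(n)}$ removes the $e_n$-component of $E_j^{(n-1)}$, and $e_n$ commutes with $\exp(y_ne_n)$.

\emph{Step 2: the errors and their derivatives tend to zero.} Say that $X_I^{(n)}E_j^{(n)}$ has \emph{order} $\ell(I)+1$. Let $K\ge1$ bound the lengths of the words in $q$. For $1\le r\le K$, let $M_r^{(n)}$ be the largest norm of a function of order $r$ in $L^{2K/r}(\mathcal E^n\times\mathbb T^n)$, with the uniform probability measure.

For a $\mathfrak u(d)$-valued function $B$ of $y_1,\dots,y_{n-1}$,
\[
X_i^{(n)}\bigl(\Ad(\exp y_ne_n)B\bigr)=\Ad(\exp y_ne_n)\bigl(X_i^{(n-1)}B-\langle E_i^{(n-1)},e_n\rangle[e_n,B]\bigr).
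\]
Iterating this identity gives
\[
X_I^{(n)}E_j^{(n)}=\Ad(\exp y_ne_n)\bigl(Q_{e_n}X_I^{(n-1)}E_j^{(n-1)}+F\bigr).
\]
Here $F$ is a finite sum of multilinear expressions, each in at least two of the functions $X_J^{(n-1)}E_l^{(n-1)}$, whose orders add up to $\ell(I)+1$. The number and the norms of these expressions are bounded independently of $n$.

The map $\Ad$ is isometric, and $e_n$ is independent of the data at stage $n-1$. So \eqref{contract} and H\"older's inequality yield
\[
M_r^{(n)}\le\theta^{1/(2K)}M_r^{(n-1)}+C\sum_{\substack{h\ge2\\ r_1+\dots+r_h=r}}M_{r_1}^{(n-1)}\cdots M_{r_h}^{(n-1)} .
\]
The sum is empty for $r=1$, and in general it involves only orders smaller than $r$. By induction on $r$, $M_r^{(n)}\to0$ as $n\to\infty$.

\emph{Step 3: conclusion.} By \eqref{gauge}, $X_I^{(n)}w_n-w_nA_I$ is a finite sum of terms
\[
(X_{J_1}^{(n)}E_{j_1}^{(n)})\cdots(X_{J_h}^{(n)}E_{j_h}^{(n)})\,w_nA_{I'},
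\]
with $h\ge1$ and total order at most $\ell(I)$. For $\ell(I)\le K$ these tend to $0$ in $L^2$, by Step 2 and H\"older's inequality. Hence, for $v\in\C^d$,
\[
\langle q(A)v,v\rangle=\lim_{n\to\infty}\int_{\mathcal E^n\times\mathbb T^n}\langle q(X^{(n)})w_nv,\,w_nv\rangle .
\]
For each choice of $e_1,\dots,e_n$, the integral over $\mathbb T^n$ is nonnegative by Lemma \ref{torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The polynomial $p$ is Rockland on every $\G_s$, and we may assume \eqref{sign}. On both halves of the $j$-th coordinate axis, \eqref{sign} shows that $\nu/\nu_j$ is an even integer. By Theorem \ref{positive} and \eqref{sign}, $p\ge0$ on $\G_s$ for all $s\ge3$, and hence on the quotients $\G_1$ and $\G_2$. Proposition \ref{matrix} and Theorem \ref{helton} show that $p$ is a sum of squares.

(b) The polynomial $p+\varepsilon p_\nu$ is a sum of squares of homogeneous polynomials, among which are the $\sqrt\varepsilon\,x_j^{\nu/2\nu_j}$. Theorem \ref{symbol}(a) applies.

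Let $\Sigma$ be the cone of homogeneous sums of squares of degree $\nu$. It is closed, and $\Sigma\cap(-\Sigma)=\{0\}$. The statement on closures follows from (a) and (b). If $p$ is interior to $\Sigma$, then $p-\varepsilon p_\nu\in\Sigma$ for small $\varepsilon>0$, so $p$ is a H\"ormander polynomial by (b). Together with (a), this gives the statement on interiors.
\end{proof}

\subsection{The Liouville property and factorization}\label{s-liouville}
In the next two lemmas all weights are $1$.

\begin{lemma}\label{multiplier}
If a homogeneous $p$ of degree $\nu>0$ satisfies \textup{(M)}, then $\nu\ge2$, and there is a homogeneous $q$ of degree at most $\nu-2$ such that $q^*p$ is accretive.
\end{lemma}

\begin{proof}
Write $p=\sum_jx_jb_j$, with $b_j$ homogeneous of degree $\nu-1$. The $b_j$ are not all real multiples of one polynomial. Otherwise $p=(\sum c_jx_j)b$ with real $c_j$, and (M) fails for the $1\times1$ matrices $A_j=i\xi_j$, where $\xi\neq0$ is orthogonal to $c$.

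If $\nu=1$, the numbers $b_j$ therefore span $\C$ over $\R$. So we can choose skew-Hermitian $A_j$ with $p(A)=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The first basis vector is annihilated by $p(A)$ but not by $p(A)^*$, which contradicts (M). Hence $\nu\ge2$.

Let $H$ and $H_0$ be the spaces of polynomials of degree at most $\nu-1$ and $\nu-2$. Suppose that $q^*p$ is accretive for no $q\in H_0$. Separate the real subspace $\{\re(q^*p):q\in H_0\}$ from the compact base of the cone of sums of squares. We obtain a complex linear functional $\varphi$ on the polynomials of degree at most $2\nu-2$ such that
\[
\varphi(f^*)=\overline{\varphi(f)},\qquad\varphi(f^*f)>0\quad(0\ne f\in H),\qquad\varphi(q^*p)=0\quad(q\in H_0).
\]
Give $H$ the inner product $\langle f,g\rangle=\varphi(g^*f)$, and put $H_1=H\ominus H_0$. Left multiplication by $x_j$ maps $H_0$ into $H$ and is skew-symmetric on $H_0$. It extends to a skew-Hermitian operator $A_j$ on $H$, whose compression $B_j$ to $H_1$ can be any skew-Hermitian operator.

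For any such extension, $p(A)1=\sum A_jb_j$. For $q\in H_0$ we have
\[
\langle p(A)1,q\rangle=-\sum_j\langle b_j,x_jq\rangle=\varphi(q^*p)=0 .
\]
The $H_1$-component of $p(A)1$ is $\tau+\sum B_j\tau_j$. Here $\tau_j$ is the $H_1$-component of $b_j$, and $\tau$ does not depend on the $B_j$.

The real linear map $B\mapsto\sum B_j\tau_j$ is onto $H_1$. Indeed, let $y\ne0$ satisfy $\re\langle B\tau_j,y\rangle=0$ for all $j$ and all skew-Hermitian $B$. Then each operator $\langle\cdot,y\rangle\tau_j$ is Hermitian, so $\tau_j\in\R y$ for all $j$. This is impossible, because the projection onto $H_1$ is injective on homogeneous polynomials of degree $\nu-1$.

We can thus choose the $B_j$ so that $p(A)1=0$. Since $A_j1=x_j\ne0$, this contradicts (M). Hence $q^*p$ is accretive for some $q\in H_0$. The top homogeneous component of $\re(q^*p)$ is a nonzero sum of squares, and it equals $\re(q_0^*p)$ for a homogeneous component $q_0$ of $q$.
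\end{proof}

\begin{lemma}\label{factor}
Let $p,q$ be homogeneous of degrees $\nu>d\ge0$. If $q^*p$ is accretive, then $p=q_1q$ with $q_1$ homogeneous and accretive.
\end{lemma}

\begin{proof}
We have $\nu+d=2h$ and $\re(q^*p)=\sum r_l^*r_l$, with the $r_l$ in the space $\PP_h$ of homogeneous polynomials of degree $h$. Put $k=h-d$ and write $p=\sum_{\ell(I)=k}x_I^*b_I$, with $b_I\in\PP_h$. Then $q^*p=\sum(x_Iq)^*b_I$.

The words $x_I^*x_J$ with $\ell(I)=\ell(J)=h$ form a basis of $\PP_{2h}$. Therefore every linear functional $\alpha$ on $\PP_h$ satisfies
\begin{equation}\label{forms}
\re\sum_I\overline{\alpha(x_Iq)}\,\alpha(b_I)=\sum_l|\alpha(r_l)|^2\ge0 .
\end{equation}
Let $\beta$ be a functional vanishing on all the $x_Iq$, and replace $\alpha$ by $\alpha+t\beta$, $t\in\C$. The left-hand side is affine in $t$ and nonnegative, so $\sum_I\overline{\alpha(x_Iq)}\beta(b_I)=0$. Since the $x_Iq$ are linearly independent and $\alpha$ is arbitrary, $\beta(b_I)=0$ for all $I$.

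It follows that $b_I=\sum_Jc_{IJ}x_Jq$ for some constants $c_{IJ}$. Thus $p=q_1q$ with $q_1=\sum c_{IJ}x_I^*x_J$. By \eqref{forms}, the Hermitian part of $(c_{IJ})$ is positive semidefinite and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
\emph{(U) implies (M).} By Lemma \ref{transfer}, the polynomial $C(p^*p+1)-\sum x_j^*x_j$ is nonnegative on every $\G_s$. By Proposition \ref{matrix}, it is nonnegative on skew-Hermitian matrices. If $p(A)v=0$, evaluation at the tuple $(t^{\nu_j}A_j)_j$ gives $\sum t^{2\nu_j}|A_jv|^2\le C|v|^2$. Let $t\to\infty$.

\emph{(M) implies (L) and the H\"ormander property.} Let $X_j$ be skew-symmetric operators on an inner product space, and let $p(X)v=0$. Let $A_j$ be the compression of $X_j$ to the finite-dimensional space spanned by the $X_Iv$ with $\ell(I)\le\nu$, where $\nu=\deg p$. Then $A_Iv=X_Iv$ for these $I$. Hence $p(A)v=0$, and (M) gives $X_jv=0$ for all $j$. Applied to smooth functions on a compact group, this gives (L). Applied to smooth vectors of representations of $\G_s$, it gives the Rockland condition, and Theorem \ref{known} applies.

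\emph{(L) implies (M).} Decomposing $A$ into irreducible blocks, we may assume that it is irreducible. The Lie algebra generated by the $A_j$ is then the sum of a compact semisimple algebra and a space of scalars, by Schur's lemma. So the corresponding connected group of unitary matrices is compact. If $p(A)v=0$, the function $u(g)=\langle gv,v\rangle$ on this group solves $p(X)u=0$. By (L) it is constant. Hence $gv=v$ for all $g$, and $A_jv=0$.

\emph{Factorization.} By Lemmas \ref{multiplier} and \ref{factor}, $p=q_1q$ with $q_1$ accretive and $\deg q<\nu$. If $q$ is not a constant, it satisfies (M), because $q(A)v=0$ implies $p(A)v=0$. Induction on the degree gives the factorization.

\emph{The converse.} Let $\re q$ have a positive definite matrix \eqref{gram}, and let $q(A)v=0$. Then $A_j^kv=0$, and so $A_jv=0$ for all $j$. It remains to see that (M) is stable under products. Let $q,q'$ satisfy (M), and suppose that $q(A)q'(A)v=0$. The vector $q'(A)v$ is annihilated by all the $A_j$, so it is orthogonal to their ranges. It also lies in the sum of these ranges. Hence it vanishes, and $A_jv=0$.
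\end{proof}

\subsection{Extension to drift terms and heat-type operators}\label{s-heat}
H\"ormander's theorem allows an arbitrary drift, which may be needed for the bracket condition. The same is automatically true of every self-adjoint H\"ormander polynomial.

\begin{theorem}
Let $p=p^*$ be a H\"ormander polynomial. Then $p(X_1,\dots,X_m)+X_0$ is hypoelliptic whenever $X_0,X_1,\dots,X_m$ is a H\"ormander system.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $p=\pm\sum r_k^*r_k$. Give a new variable $x_0$ the weight $\nu=\deg p$. Let $\pi$ be a nontrivial irreducible representation of a free nilpotent group on $x_0,\dots,x_m$, and let $v$ be smooth with $\pi(p+x_0)v=0$. Taking the real part of the scalar product with $v$ gives $\pi(r_k)v=0$. Hence $\pi(p)v=0$ and $\pi(x_0)v=0$.

Restrict $\pi$ to the subgroup $\G_s$ generated by $x_1,\dots,x_m$, on which $p$ is Rockland. Lemma \ref{bern}, with $\mu\to0$, gives $\pi(x_j)v=0$ for $1\le j\le m$. So $v$ is invariant, and therefore zero. Theorem \ref{known} in $m+1$ variables concludes the proof.
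\end{proof}

In particular, let $X_1,\dots,X_m$ be homogeneous H\"ormander vector fields as in \cite{BB}, and let $p=p^*$ be a H\"ormander polynomial, normalized by \eqref{sign}. The lifting of $\mathcal L=p(X)$ is a sum of squares, hence a positive Rockland operator. So the positivity hypothesis of \cite[Section 3.5]{BB} holds automatically, and the global fundamental solutions of $\mathcal L\pm\partial_t$ constructed there exist for every such $p$.

\begin{thebibliography}{AMY}
\bibitem[AMY]{AMY} I. Androulidakis, O. Mohsen, R. Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.
\bibitem[AER]{AER} P. Auscher, A. F. M. ter Elst, D. W. Robinson, \emph{On positive Rockland operators}, Colloq. Math. 67 (1994), 197--216.
\bibitem[Be]{Be} R. Beals, \emph{Op\'erateurs invariants hypoelliptiques sur un groupe de Lie nilpotent}, S\'eminaire Goulaouic--Schwartz 1976/77, exp. 19.
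\bibitem[BB]{BB} S. Biagi, M. Bramanti, \emph{Fundamental solution for higher-order homogeneous hypoelliptic operators structured on H\"ormander vector fields}, arXiv:2602.05647.
\bibitem[FR]{FR} V. Fischer, M. Ruzhansky, \emph{Quantization on nilpotent Lie groups}, Progr. Math. 314, Birkh\"auser, 2016.
\bibitem[FS]{FS} G. B. Folland, E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Math. Notes 28, Princeton Univ. Press, 1982.
\bibitem[Ga]{Ga} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981), 445--468.
\bibitem[HN1]{HN1} B. Helffer, J. Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979), 899--958.
\bibitem[HN2]{HN2} B. Helffer, J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Progr. Math. 58, Birkh\"auser, 1985.
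\bibitem[He]{He} J. W. Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. 156 (2002), 675--694.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.
\bibitem[KPV]{KPV} I. Klep, J. E. Pascoe, J. Vol\v ci\v c, \emph{Regular and positive noncommutative rational functions}, arXiv:1605.03188.
\bibitem[Mc]{Mc} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. 326 (2001), 193--203.
\bibitem[Ro]{Ro} C. Rockland, \emph{Hypoellipticity on the Heisenberg group: representation-theoretic criteria}, Trans. Amer. Math. Soc. 240 (1978), 1--52.
\bibitem[R1]{R1} L. P. Rothschild, \emph{A criterion for hypoellipticity of operators constructed from vector fields}, Comm. Partial Differential Equations 4 (1979), 645--699.
\bibitem[R2]{R2} L. P. Rothschild, \emph{A remark on hypoellipticity of homogeneous invariant differential operators on nilpotent Lie groups}, Comm. Partial Differential Equations 8 (1983), 1679--1682.
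\bibitem[RS]{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.
\bibitem[Sm]{Sm} K. T. Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970), 53--77.
\bibitem[St]{St} B. Street, \emph{A priori estimates for maximally subelliptic quadratic forms}, arXiv:2602.02441.
\end{thebibliography}
\end{document}
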